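\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbb{B}}
\newcommand{\vv}{\mathbb{V}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\bp}{{\boldsymbol{p}}}
\newcommand{\bq}{{\boldsymbol{q}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\cs}{{\mathrm{cs}}}
\newcommand{\rss}{{\mathrm{ss}}}
\newcommand{\ru}{{\mathrm{u}}}
\newcommand{\ds}{d^{\mathrm{s}}}
\newcommand{\du}{d^{\mathrm{u}}}
\newcommand{\cu}{\mathcal{U}}
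\newcommand{\mj}{{(\mathrm{mj})}}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\title[A short proof of $C^1$-robust strong pluripotency]
{A short proof of $\boldsymbol{C^1}$-robust strong pluripotency for blender-horseshoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed manifold of dimension at least three.
Soma and Tomizawa found a $C^1$-open set of diffeomorphisms of $M$, each of which is
strongly pluripotent for those points of a wild blender-horseshoe that satisfy the
majority condition. We give a short, self-contained proof of their theorem.
It uses one homoclinic tangency and one explicit shear, and it needs neither invariant
foliations nor pseudo-orbits.
\end{abstract}

\maketitle

\section{Introduction}

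Kiriki, Nakano and Soma \cite{KNS} call a diffeomorphism strongly pluripotent for a
subset of a horseshoe if, given any point of that subset, an arbitrarily small
perturbation makes a set of positive volume track the orbit of the point in time average.
The notion grew out of the question of Takens \cite{T08} on the persistence of
positive volume sets of orbits without time averages. Colli and Vargas \cite{CV01}
produced open sets of such orbits by perturbing an affine surface horseshoe with a
homoclinic tangency. Such open sets were later obtained densely in Newhouse domains
\cite{KS17,BB23}, and near an affine blender-horseshoe with a tangency \cite{KNS23}.

For $2\le r<\infty$, strong pluripotency is $C^r$-robust in both affine models.
It holds for the whole horseshoe in the surface model \cite{KLNSV}. In the blender model
it holds for the dense subset $\Lambda_f^\mj$ defined by the majority condition \cite{KNS},
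and it can fail robustly for the whole horseshoe \cite{KLNS}.
Soma and Tomizawa \cite{ST} extended the result on $\Lambda_f^\mj$ to the $C^1$-topology.

Their proof, the only one we know of, builds on the constructions of \cite{KNS}.
It uses two invariant foliations, the set of their tangencies, and a sequence of
connecting codes which leads a pseudo-orbit through this set. A first series of
perturbations turns the pseudo-orbit into an orbit. Solid cylinders of carefully balanced
heights and radii are placed along the orbit. A second series of perturbations,
supported in taller cylinders, then presses the image of the core of each cylinder into a
stable leaf of the next.

Our aim is to prove the theorem of \cite{ST}, for the same model, without these
constructions. We use a single tangency between an unstable curve and a stable disk of
the horseshoe. We cut the prescribed code into words $\ul w_k$ of length about $k^2$
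and overwrite the two ends of each word with the codes of that disk and that curve.
Each word determines a curve $\gamma_k$ near which its orbits end and a disk $\sigma_k$
near which they begin. Close to the tangency, the gap between $f^2(\gamma_k)$ and
$\sigma_{k+1}$ is a $C^1$-small function of one variable. We subtract these functions,
on disjoint intervals, from the first coordinate of $f^2$. This is the entire perturbation.

The main point is that the trapped sets need not be small in the stable directions.
We take thin slabs around the \emph{whole} disks $\sigma_k$. Contraction along
$\ul w_k$ brings the $k$-th slab so close to $\gamma_k$ that the perturbed fold puts it
inside the next slab. Hence no central orbit has to be constructed, and the $k$-th word,
curve and disk can be chosen independently of all the others.

Several ingredients are borrowed. The model, the words of quadratic length and the use of
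infinitely many disjointly supported bump functions come from \cite{CV01,KS17,KNS23,KNS}.
Pressing unstable arcs into stable disks is the idea of \cite{ST}; the $C^1$-flattening of
a tangency goes back to Newhouse \cite{N78}. Robust tangencies of blender-horseshoes are
due to Bonatti and D\'{\i}az \cite{BD12}, and Lemma~\ref{l_tangency} recasts their nested
construction as a bisection argument. Our last step, from codes to time averages, is one
direction of the Pluripotency Lemma of \cite{KNS}. We prove all of these steps here.

\section{Strong pluripotency and main theorem}

Throughout, $M$ is a closed Riemannian manifold. The following two notions are taken
from \cite{KNS}.

\begin{dfn}[Strong pluripotency]
Let $\Lambda_f$ be a horseshoe of $f\in\diff^1(M)$ and let $\Lambda'\subset\Lambda_f$.
We call $f$ \emph{strongly pluripotent} for $\Lambda'$ if, for each $\bx\in\Lambda'$,
every $C^1$-neighborhood of $f$ contains a diffeomorphism $g$ admitting a set $D_g$ of
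positive Lebesgue measure with
\begin{equation}\label{eqn_sp}
\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\sup_{\bp\in D_g}\dist\bigl(g^j(\bp),g^j(\bx_g)\bigr)=0.
\end{equation}
Here $\bx_g$ denotes the continuation of $\bx$.
\end{dfn}

\begin{dfn}[Majority condition]
Let $\Lambda_f$ be coded by $\{0,1\}^{\mathbb Z}$. Then $\Lambda_f^\mj$ is the set of
points whose code $(v_j)$ satisfies
\begin{equation}\label{eqn_majority}
\liminf_{n\to\infty}\frac{\#\{j\,;\,n-(3n)^{2/3}\le j\le n,\ v_j=0\}}{(3n)^{2/3}}\ge\frac12 .
\end{equation}
\end{dfn}

As in \cite{ST}, a blender-horseshoe is \emph{wild} if it has a $C^1$-robust homoclinic
tangency.

\begin{mtheorem}[Soma--Tomizawa \cite{ST}]\label{mainthm}
On every closed manifold $M$ with $\dim M\ge3$ there is a diffeomorphism $f_0$ with a wild
blender-horseshoe $\Lambda_{f_0}$ such that every $f$ in some open neighborhood $\cu_0$ of
$f_0$ in $\diff^1(M)$ is strongly pluripotent for $\Lambda_f^\mj$.
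\end{mtheorem}

The proof is the same in all dimensions. Like the proof in \cite{ST}, it yields a
contracting wandering domain $D_g$; see Remark~\ref{r_wandering}.

\section{Basic settings}

\subsection{The affine model}

Put $N=\dim M$ and identify a chart of $M$ with $\rr^N$. We write points as $(x,\eta)$,
where $x\in\rr$ and $\eta=(y,z)\in\rr^{N-2}\times\rr$. Fix constants with
\begin{equation}\label{eqn_eigen}
\begin{gathered}
0<\lambda_\rss<\lambda_{\cs0}<\tfrac12<\lambda_{\cs1}<1<\lambda_{\cs0}+\lambda_{\cs1},\\
\lambda_\ru>2,\qquad \lambda_{\cs0}\lambda_{\cs1}\lambda_\ru^2<1,
\end{gathered}
\end{equation}
for instance $(\lambda_\rss,\lambda_{\cs0},\lambda_{\cs1},\lambda_\ru)=(0.05,\,0.1,\,0.95,\,2.1)$.
For a small $\ve_0>0$, let
\[
I=[-\ve_0,1+\ve_0],\quad J=[\tfrac12-\ve_0,\tfrac12+\ve_0],\quad Q=I^{N-1},\quad \bb=I\times Q.
\]
The cube $\bb$ contains the three disjoint boxes
\[
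\vv_0=[-\ve_0,\lambda_\ru^{-1}+\ve_0]\times Q,\quad \hh=J\times Q,\quad
\vv_1=[1-\lambda_\ru^{-1}-\ve_0,1+\ve_0]\times Q.
\]
Let $f_0$ be any diffeomorphism of $M$ with the following properties. They are all that
we need from the model of \cite{KNS23,KNS,ST}.
\begin{enumerate}[({M}1)]
\item With $R(y_1,y_2,\dots,y_{N-2})=(1-y_1,y_2,\dots,y_{N-2})$,
\[
f_0(x,y,z)=
\begin{cases}
(\lambda_\ru x,\ \lambda_\rss y,\ \lambda_{\cs0}z)&\text{on }\vv_0,\\
(\lambda_\ru(1-x),\ R(\lambda_\rss y),\ \lambda_{\cs1}z+1-\lambda_{\cs1})&\text{on }\vv_1.
\end{cases}
\]
\item $f_0(\hh)\cap\hh=\emptyset$ and $f_0^2(\hh)\subset\Int\bb$.
\item The first coordinate of $f_0^2|_\hh$ is $-a_1(x-\frac12)^2+a_2z+\mu$, where $a_1,a_2>0$.
\item Some point of $\Lambda_{f_0}=\bigcap_{n\in\mathbb Z}f_0^n(\vv_0\cup\vv_1)$ has first
coordinate $c\in(\mu,\mu+a_2)$.
\end{enumerate}
The set $\Lambda_{f_0}$ given by (M1) is the standard affine blender-horseshoe
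\cite{BD96,BD12}. The code $(v_j)$ of a point $\bx\in\Lambda_{f_0}$ is defined by
$f_0^j(\bx)\in\vv_{v_j}$. Wildness will follow from Lemma~\ref{l_tangency}.

To see that such an $f_0$ exists, take $c=a_2=2\mu=\lambda_\ru^{-2}$ and $a_1=1$.
Then (M4) holds for any point with $v_0v_1v_2\ldots=001000\ldots$\,.
Let $f_0$ translate $\hh$ onto a distant box $\hh'$, and define $f_0$ on $\hh'$ so that
\[
f_0^2(x,y,z)=\bigl(-(x-\tfrac12)^2+a_2z+\mu,\ \ve_0y+(\tfrac12,\dots,\tfrac12),\ 1-x\bigr)
\quad\text{on }\hh.
\]
For small $\ve_0$, (M2) holds, and we have prescribed orientation preserving smooth
embeddings of the four disjoint boxes $\vv_0,\vv_1,\hh,\hh'$ with disjoint images.
By the disk theorem \cite[Chapter~8]{H76}, such embeddings extend to a compactly supported
diffeomorphism of $\rr^N$, and hence to a diffeomorphism of $M$.

\subsection{The neighborhood $\cu_0$}

Norms are Euclidean, and the constants in $O(\ve)$ and $O(\ve^2)$ depend only on $f_0$.
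We fix $\ve>0$ so small, in terms of $f_0$ alone, that the estimates of this section and
the next hold. In particular, writing $\ol\lambda_*=\lambda_*+\ve$, we require
\begin{equation}\label{eqn_eigen2}
\theta:=\ol\lambda_{\cs1}<1,\qquad \lambda_\ru-\ve>2,\qquad
\ol\lambda_{\cs0}\ol\lambda_{\cs1}\ol\lambda_\ru^{\,2}<1.
\end{equation}
Since horseshoes persist \cite[Chapter~18]{KH95}, $f_0$ has an open neighborhood $\cu_0$
in $\diff^1(M)$ whose elements $f$ have the following properties.
\begin{itemize}
\item $f$ satisfies (M2), and $f|_{\vv_0\cup\vv_1}$ and $f^2|_\hh$ are $\ve^2$-close in
$C^1$ to $f_0|_{\vv_0\cup\vv_1}$ and $f_0^2|_\hh$.
\item $\Lambda_f=\bigcap_{n\in\mathbb Z}f^n(\vv_0\cup\vv_1)$ is the continuation of
$\Lambda_{f_0}$, and points of $\Lambda_f$ and $\Lambda_{f_0}$ with the same code are
$\ve$-close.
\end{itemize}
For the rest of the paper, $f$ is a fixed element of $\cu_0$.

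\subsection{Graph transforms and offsets}

A \emph{u-curve} is a $C^1$-map $\gamma:I\to Q$ with $|\gamma'|\le\ve$. An \emph{s-disk} is
a $C^1$-map $\sigma:Q\to I$ with $|D\sigma|\le\ve$. We identify both with their graphs in
$\bb$, and regard a number $t\in I$ as a constant s-disk. The \emph{offsets} of a point
$\bp=(x,\eta)$ from these graphs are
\[
\ds(\bp,\gamma)=\eta-\gamma(x)\quad(\bp\in\bb),\qquad
\du(\bp,\sigma)=x-\sigma(\eta)\quad(\bp\in\rr\times Q).
\]

On $\vv_i$ we have
\begin{equation}\label{eqn_Df}
Df=\diag(\pm\lambda_\ru,A_i)+O(\ve^2),\qquad
A_i=\diag(\pm\lambda_\rss,\dots,\pm\lambda_\rss,\lambda_{\cs i}).
\end{equation}
There is a compact set $Q'\subset\Int Q$ with $f(\vv_0\cup\vv_1)\subset\rr\times Q'$, and
$f$ sends the two faces of $\vv_i$ orthogonal to the $x$-axis to opposite sides of $\bb$.
So the usual graph transforms
\[
\Gamma_i\gamma=f(\gamma\cap\vv_i)\cap\bb,\qquad \Sigma_i\sigma=f^{-1}(\sigma)\cap\vv_i
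\]
are again a u-curve and an s-disk: by \eqref{eqn_Df} their slopes are at most
$\lambda_{\cs1}\lambda_\ru^{-1}\ve+O(\ve^2)<\ve$.
By (M1), the distance from $\Sigma_i\sigma$ to those two faces is at least
$(1-\lambda_\ru^{-1})\ve_0-O(\ve^2)>\ve_0/2$. Therefore, for $\bp\in\rr\times Q$,
\begin{equation}\label{eqn_margin}
|\du(\bp,\Sigma_i\sigma)|\le\ve_0/2\quad\Longrightarrow\quad\bp\in\vv_i.
\end{equation}

\begin{lem}\label{l_step}
Let $\bp\in\vv_i$, let $\gamma$ be a u-curve and let $\sigma$ be an s-disk.
\begin{enumerate}[\rm(1)]
\item If $f(\bp)\in\bb$ and $e=\ds(\bp,\gamma)$, then
$|\ds(f(\bp),\Gamma_i\gamma)-A_ie|\le\ve|e|$.
\item If $e=\du(\bp,\Sigma_i\sigma)$, then $2|e|\le|\du(f(\bp),\sigma)|\le\ol\lambda_\ru|e|$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the point $\bp'=\bp-(0,e)$ lies on $\gamma\cap\vv_i$. Since $\vv_i$ is convex,
\eqref{eqn_Df} gives $f(\bp)-f(\bp')=(0,A_ie)+O(\ve^2)|e|$. The point $f(\bp')$ lies on
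$f(\gamma\cap\vv_i)$, which is a graph of slope at most $\ve$ extending $\Gamma_i\gamma$.
Hence $\ds(f(\bp),\Gamma_i\gamma)=A_ie+O(\ve^2)|e|$.

In (2), take $\bp'=\bp-(e,0)\in\Sigma_i\sigma$. Then $f(\bp')\in\sigma$ and
$f(\bp)-f(\bp')=(\pm\lambda_\ru e,0)+O(\ve^2)|e|$. Hence
$\du(f(\bp),\sigma)=\pm\lambda_\ru e+O(\ve^2)|e|$.
\end{proof}

For a binary word $\ul w=w_1\dots w_n$, put
\[
\Gamma_{\ul w}=\Gamma_{w_n}\circ\dots\circ\Gamma_{w_1},\qquad
\Sigma_{\ul w}=\Sigma_{w_1}\circ\dots\circ\Sigma_{w_n},\qquad
\lambda(\ul w)=\prod_{j=1}^n\ol\lambda_{\cs w_j}.
\]
We say that $\bp$ \emph{follows} $\ul w$ if $f^{j-1}(\bp)\in\vv_{w_j}$ for $1\le j\le n$
and $f^n(\bp)\in\bb$.

\begin{lem}\label{l_word}
Let $\ul w$ be a word of length $n$.
\begin{enumerate}[\rm(1)]
\item If $\bp$ follows $\ul w$, then, for every u-curve $\gamma$ and s-disk $\sigma$,
\[
|\ds(f^n(\bp),\Gamma_{\ul w}\gamma)|\le\lambda(\ul w)\diam Q,\qquad
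|\du(\bp,\Sigma_{\ul w}\sigma)|\le2^{-n}\diam I.
\]
Both bounds are $O(\theta^n)$.
\item Let $t\in J$ and $0<r\le\ve_0/2$. If $\bp\in\bb$ and
$|\du(\bp,\Sigma_{\ul w}t)|\le r\ol\lambda_\ru^{\,-n}$, then $\bp$ follows $\ul w$ and the
first coordinate of $f^n(\bp)$ lies in $[t-r,t+r]$.
\item If $\bp$ and $\bp'$ follow the same word of length $2n$, then
$|f^n(\bp)-f^n(\bp')|=O(\theta^n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Lemma~\ref{l_step} $n$ times, noting that $\|A_i\|=\lambda_{\cs i}$ and
$\theta>1/2$.

(2) We claim that $f^j(\bp)\in\rr\times Q$ and
$|\du(f^j(\bp),\Sigma_{w_{j+1}\dots w_n}t)|\le r\ol\lambda_\ru^{\,j-n}$ for $0\le j\le n$.
This is assumed for $j=0$. If it holds for some $j<n$, then $f^j(\bp)\in\vv_{w_{j+1}}$ by
\eqref{eqn_margin}, and Lemma~\ref{l_step}\,(2) gives it for $j+1$.
For $j=n$ it says that $f^n(\bp)\in[t-r,t+r]\times Q\subset\bb$.

(3) Apply (1) to the two halves of the word. It shows that $(x,\eta)=f^n(\bp)$ and
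$(x',\eta')=f^n(\bp')$ have offsets $O(\theta^n)$ from a common u-curve and from a common
s-disk. Thus $|\eta-\eta'|\le\ve|x-x'|+O(\theta^n)$ and
$|x-x'|\le\ve|\eta-\eta'|+O(\theta^n)$. Adding these inequalities proves (3).
\end{proof}

The next lemma is the stable manifold theorem in its graph transform form
\cite[Section~6.2]{KH95}. We recall the proof in Appendix~\ref{S_slopes}.

\begin{lem}\label{l_limit}
For infinite binary codes $\ul\alpha=\ldots\alpha_2\alpha_1$ and
$\ul\beta=\beta_1\beta_2\ldots$\,, there are a u-curve $\gamma_{\ul\alpha}$ and an s-disk
$\sigma_{\ul\beta}$ such that
\[
\Gamma_{\alpha_n\dots\alpha_1}\gamma\longrightarrow\gamma_{\ul\alpha},\qquad
\Sigma_{\beta_1\dots\beta_n}\sigma\longrightarrow\sigma_{\ul\beta}\qquad(n\to\infty)
\]
in $C^1$, uniformly over all u-curves $\gamma$ and s-disks $\sigma$.
The $C^0$-distances to the limits are $O(\theta^n)$.
\end{lem}

By Lemma~\ref{l_word}\,(1), the point of $\Lambda_f$ with code $(v_j)$ lies on
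$\gamma_{\ldots v_{-2}v_{-1}}$ and on $\sigma_{v_0v_1\ldots}$. These graphs are its local
unstable and stable manifolds.

\section{Homoclinic tangency}

For an s-disk $\sigma$, define $\Phi_\sigma:\hh\to\rr$ by
\[
\Phi_\sigma(\bp)=\du(f^2(\bp),\sigma).
\]
These functions are $C^1$, and they have a common Lipschitz constant $L$.
For a u-curve $\gamma$, the function $x\mapsto\Phi_\sigma(x,\gamma(x))$ measures the gap
between the folded curve $f^2(\gamma\cap\hh)$ and $\sigma$.

\begin{lem}\label{l_tangency}
There are codes $\ul\alpha$, $\ul\beta$ and a point $x_*\in\Int J$ such that the function
$E(x)=\Phi_{\sigma_{\ul\beta}}(x,\gamma_{\ul\alpha}(x))$ satisfies $E(x_*)=E'(x_*)=0$.
\end{lem}

In other words, $f^2(\gamma_{\ul\alpha})$ is tangent to $\sigma_{\ul\beta}$. Since
$f\in\cu_0$ is arbitrary, $\Lambda_{f_0}$ is wild.

\begin{proof}
Let $\ul\beta$ be the forward code of the point in (M4). Then
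$\sigma_{\ul\beta}=c+O(\ve)$, so by (M3) the function $\Phi=\Phi_{\sigma_{\ul\beta}}$ is
$O(\ve)$-close in $C^1$ to
\begin{equation}\label{eqn_Phi}
-a_1(x-\tfrac12)^2+a_2z+\mu-c.
\end{equation}
For a u-curve $\gamma$, put $m(\gamma)=\max_{x\in J}\Phi(x,\gamma(x))$. As $\gamma$ is
constant up to $O(\ve)$, the maximum is attained in $\Int J$. It therefore suffices to find
$\ul\alpha$ with $m(\gamma_{\ul\alpha})=0$.

For $i=0,1$, let $\gamma^i=\gamma_{\ldots iii}$ be the local unstable manifold of the fixed
point in $\vv_i$. Then $\Gamma_i\gamma^i=\gamma^i$, and $z=i+O(\ve)$ on $\gamma^i$.
By \eqref{eqn_Phi} and (M4),
\begin{equation}\label{eqn_start}
m(\gamma^0)<0<m(\gamma^1).
\end{equation}

Consider the cone
\[
K=\{(y,z)\,;\,z\ge\kappa|y|\},\qquad
\kappa=\frac{\lambda_{\cs0}+\lambda_{\cs1}-1}{2\diam Q}>0,
\]
and write $\gamma\preceq\wt\gamma$ if $\wt\gamma(x)-\gamma(x)\in K$ for all $x\in I$.
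For small $\ve$ this relation has three properties.
\begin{enumerate}[(a)]
\item $\Gamma_1\gamma^0\preceq\Gamma_0\gamma^1$. Indeed, the $z$-coordinates on these
curves are $1-\lambda_{\cs1}+O(\ve)$ and $\lambda_{\cs0}+O(\ve)$, while the
$y$-coordinates differ by at most $\diam Q$.
\item If $\gamma\preceq\wt\gamma$, then $\Gamma_i\gamma\preceq\Gamma_i\wt\gamma$.
Indeed, $A_i$ maps $K\setminus\{0\}$ into $\Int K$ because $\lambda_\rss<\lambda_{\cs i}$.
So for $e\in K$ the ball of radius $\ve|e|$ about $A_ie$ lies in $K$.
Now apply Lemma~\ref{l_step}\,(1) to the points of $\wt\gamma$.
\item If $\gamma\preceq\wt\gamma$, then $m(\gamma)\le m(\wt\gamma)$. Indeed, for
$e=(e_y,e_z)\in K$, \eqref{eqn_Phi} gives $D\Phi\cdot(0,e)=a_2e_z+O(\ve)|e|\ge0$.
\end{enumerate}

Call a word $\ul w$ \emph{good} if
$m(\Gamma_{\ul w}\gamma^0)\le0\le m(\Gamma_{\ul w}\gamma^1)$. The empty word is good by
\eqref{eqn_start}. Let $\ul w$ be good. Since
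$\Gamma_{i\ul w}=\Gamma_{\ul w}\circ\Gamma_i$, the invariance of $\gamma^i$ and (a)--(c) give
\[
m(\Gamma_{0\ul w}\gamma^0)\le0,\qquad
m(\Gamma_{1\ul w}\gamma^0)\le m(\Gamma_{0\ul w}\gamma^1),\qquad
0\le m(\Gamma_{1\ul w}\gamma^1).
\]
If $m(\Gamma_{0\ul w}\gamma^1)\ge0$, then $0\ul w$ is good. Otherwise $1\ul w$ is good.
By induction there is a code $\ul\alpha$ such that every $\alpha_n\dots\alpha_1$ is good.
Letting $n\to\infty$ and using Lemma~\ref{l_limit}, we obtain $m(\gamma_{\ul\alpha})=0$.
\end{proof}

\section{Perturbation by a shear}

Fix $\ul\alpha$, $\ul\beta$, $x_*$ and $E$ as in Lemma~\ref{l_tangency}, and let
$\bx\in\Lambda_f^\mj$ have code $(v_j)$. From now on $k$ is a sufficiently large integer,
and asymptotic notation refers to $k\to\infty$.

\subsection{A sequence of words}

Put
\[
T_k=\lfloor k^3/3\rfloor,\qquad n_k=T_{k+1}-T_k-2=k^2+O(k),\qquad
\ell_k=\lfloor k^{3/2}\rfloor,\qquad r_k=3^{-k}.
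\]
Let $\ul w_k$ be the word of length $n_k$ obtained from
$v_{T_k}v_{T_k+1}\dots v_{T_{k+1}-3}$ by replacing its first $\ell_k$ letters with
$\beta_1\dots\beta_{\ell_k}$ and its last $\ell_k$ letters with
$\alpha_{\ell_k}\dots\alpha_1$.
The majority condition is used only in the following lemma, which says that contraction
along one word outweighs expansion along the next.

\begin{lem}\label{l_majority}
$\lambda(\ul w_k)=o\bigl(r_{k+1}\ol\lambda_\ru^{\,-n_{k+1}}\bigr)$.
\end{lem}

\begin{proof}
For $n=T_{k+1}$ we have $(3n)^{2/3}=k^2+O(k)$, so the range of $j$ in
\eqref{eqn_majority} differs from $[T_k,T_{k+1}-3]$ in $O(k)$ places. Only
$2\ell_k=o(k^2)$ letters were replaced. Hence $\ul w_k$ has at least $k^2/2-o(k^2)$ zeros.
Since $\ol\lambda_{\cs0}<\ol\lambda_{\cs1}$,
\[
\lambda(\ul w_k)\,\ol\lambda_\ru^{\,n_{k+1}}r_{k+1}^{-1}
\le\bigl(\ol\lambda_{\cs0}\ol\lambda_{\cs1}\ol\lambda_\ru^{\,2}\bigr)^{k^2/2}\exp(o(k^2)),
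\]
which tends to $0$ by \eqref{eqn_eigen2}.
\end{proof}

\subsection{Construction of the shear}

Put $t_k=x_*+4r_k$ and $J_k=(t_k-2r_k,t_k+2r_k)$. The intervals $J_k$ lie in $\Int J$ and
converge to $x_*$. They are pairwise disjoint because $6r_{k+1}=2r_k$. Define
\[
\gamma_k=\Gamma_{\ul w_k}\gamma^0,\qquad \sigma_k=\Sigma_{\ul w_k}t_k,\qquad
E_k(x)=\Phi_{\sigma_{k+1}}(x,\gamma_k(x)).
\]
Take a smooth function $\psi:\rr\to[0,1]$ which is supported in $(-2,2)$ and equals $1$ on
$[-1,1]$, and set
\[
h_k(x)=\psi\Bigl(\frac{x-t_k}{r_k}\Bigr)E_k(x)\qquad(x\in J).
\]

\begin{lem}\label{l_small}
The function $h_k$ is supported in $J_k$, and $\|h_k\|_{C^1}\to0$.
\end{lem}

\begin{proof}
The word $\ul w_k$ ends with $\alpha_{\ell_k}\dots\alpha_1$ and begins with
$\beta_1\dots\beta_{\ell_k}$. By Lemma~\ref{l_limit}, $\gamma_k\to\gamma_{\ul\alpha}$ and
$\sigma_k\to\sigma_{\ul\beta}$ in $C^1$, with $C^0$-distances
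$O(\theta^{\ell_k})=o(r_k)$. Hence $E_k-E=o(r_k)$ and, by the chain rule,
$E_k'-E'=o(1)$, uniformly on $J$.
Since $E$ is $C^1$ and $E(x_*)=E'(x_*)=0$, we have $E=o(r_k)$ and $E'=o(1)$ uniformly on
$J_k$. The same two estimates therefore hold for $E_k$ on $J_k$. On this interval
$|h_k|\le|E_k|=o(1)$ and
\[
|h_k'|\le r_k^{-1}\|\psi'\|_{C^0}|E_k|+|E_k'|=o(1).\qedhere
\]
\end{proof}

As the supports are disjoint, Lemma~\ref{l_small} shows that $h=\sum_{k\ge k_0}h_k$
converges in $C^1$ and that $\|h\|_{C^1}\to0$ as $k_0\to\infty$. Take a smooth function
$\chi$ which is supported in $\Int Q$ and equals $1$ on $Q'$. Define $G:M\to M$ by $G=f^2$
outside $\hh$ and
\begin{equation}\label{eqn_G}
G(x,\eta)=f^2(x,\eta)-\bigl(\chi(\eta)h(x),\,0\bigr)\qquad\text{on }\hh,
\end{equation}
and put
\[
g=f^{-1}\circ G.
\]
The correction term in \eqref{eqn_G} has compact support in $\Int\hh$. So $g$ is $C^1$,
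and $g\to f$ in $C^1$ as $k_0\to\infty$. For large $k_0$, it follows that
$G(\hh)\subset\bb$ and that $g$ is a diffeomorphism, since $\diff^1(M)$ is open among
$C^1$-maps. The bijections $f$ and $g$ agree outside $\hh$, so $g(\hh)=f(\hh)$, which is
disjoint from $\hh$. Thus
\begin{equation}\label{eqn_g}
g=f\ \text{ on }\vv_0\cup\vv_1,\qquad g^2=f\circ g=G\ \text{ on }\hh.
\end{equation}
In particular, $\Lambda_g=\Lambda_f$ and $\bx_g=\bx$.

\subsection{Slabs}

Consider the slabs
\[
D_k=\bigl\{\bp\in\bb\,;\,|\du(\bp,\sigma_k)|\le r_k\ol\lambda_\ru^{\,-n_k}\bigr\}.
\]
Each is a neighborhood of $\sigma_k$ in $\bb$, and so has non-empty interior.

\begin{lem}\label{l_trap}
If $k_0$ is large and $k\ge k_0$, then every point of $D_k$ follows $\ul w_k$, and
$g^{n_k+2}(D_k)\subset D_{k+1}$.
\end{lem}

\begin{proof}
Let $\bp\in D_k$. By Lemma~\ref{l_word}\,(2), $\bp$ follows $\ul w_k$, so
$g^{n_k}(\bp)=f^{n_k}(\bp)$ by \eqref{eqn_g}. Call this point $\bq=(x,\eta)$. Then
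$\eta\in Q'$, and Lemma~\ref{l_word}\,(1), (2) give
\begin{equation}\label{eqn_q}
|x-t_k|\le r_k,\qquad |\eta-\gamma_k(x)|\le\lambda(\ul w_k)\diam Q.
\end{equation}
Hence $\bq\in\hh$ and $\chi(\eta)h(x)=E_k(x)$. The correction in \eqref{eqn_G} changes only
the first coordinate, so
\[
\du(g^2(\bq),\sigma_{k+1})=\Phi_{\sigma_{k+1}}(x,\eta)-E_k(x)
=\Phi_{\sigma_{k+1}}(x,\eta)-\Phi_{\sigma_{k+1}}(x,\gamma_k(x)).
\]
The absolute value of the right side is at most $L\lambda(\ul w_k)\diam Q$. By
Lemma~\ref{l_majority}, this is at most $r_{k+1}\ol\lambda_\ru^{\,-n_{k+1}}$ for all
$k\ge k_0$ once $k_0$ is large. Since $g^2(\bq)\in\bb$, we conclude that
$g^2(\bq)\in D_{k+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

The blender-horseshoe $\Lambda_{f_0}$ is wild by Lemma~\ref{l_tangency}. Given
$f\in\cu_0$ and $\bx\in\Lambda_f^\mj$, choose $k_0$ so large that Lemma~\ref{l_trap}
applies and $g$ is as close to $f$ as desired. The set
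\[
D_g=g^{-T_{k_0}}(\Int D_{k_0})
\]
is open and non-empty, so it has positive measure. Since $T_{k+1}-T_k=n_k+2$,
Lemma~\ref{l_trap} gives $g^{T_k}(D_g)\subset D_k$ for all $k\ge k_0$. By the definition
of $\ul w_k$, it follows that
\[
g^j(D_g)\subset\vv_{v_j}\qquad\text{for }T_k+\ell_k\le j\le T_{k+1}-3-\ell_k.
\]

Write $\delta_j=\sup_{\bp\in D_g}\dist(g^j(\bp),g^j(\bx))$. If
$T_k+2\ell_k\le j\le T_{k+1}-3-2\ell_k$, then all points of
$g^{j-\ell_k}(D_g\cup\{\bx\})$ follow the word $v_{j-\ell_k}\dots v_{j+\ell_k-1}$.
So $\delta_j=O(\theta^{\ell_k})$ by \eqref{eqn_g} and Lemma~\ref{l_word}\,(3).
There are only $4\ell_k+2$ other integers $j$ in $[T_k,T_{k+1})$, and the sequence
$(\delta_j)$ is bounded. Therefore
\[
\sum_{T_k\le j<T_{k+1}}\delta_j=O(k^2\theta^{\ell_k}+\ell_k)=O(k^{3/2}).
\]
Summing over the blocks, we obtain, for $T_k\le n<T_{k+1}$,
\[
\frac1n\sum_{j=0}^{n-1}\delta_j=\frac{O(k^{5/2})}{T_k}=O(k^{-1/2}).
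\]
As $\bx_g=\bx$, this proves \eqref{eqn_sp}, and with it Theorem~\ref{mainthm}.\qed

\begin{remark}\label{r_wandering}
The connected open set $D_g$ is wandering. Indeed, after time $T_{k_0}$ the orbit of each
point of $D_g$ visits $\hh$ exactly at the times $T_k-2$, and the gaps between these times
tend to infinity. So $D_g$ cannot contain both $\bp$ and $g^j(\bp)$ with $j\ge1$.

It is also contracting, that is, $\diam g^j(D_g)\to0$. By \eqref{eqn_q} and
Lemma~\ref{l_majority}, $\diam g^j(D_g)=O(r_k)$ for $T_k-2\le j\le T_k$. In particular,
$g^{T_k}(D_g)$ has offset $O(r_k)$ from a constant u-curve. By Lemma~\ref{l_step}, each of
its next $n_k$ images has offsets $O(r_k)$ from a u-curve and from an s-disk. As in the
proof of Lemma~\ref{l_word}\,(3), each of them then has diameter $O(r_k)$.
\end{remark}

\appendix

\section{Convergence of slopes}\label{S_slopes}

Here is the standard proof of Lemma~\ref{l_limit}. Let $\ul w$ be a word of length $n$.
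Every point of $\Sigma_{\ul w}\wt\sigma$ follows $\ul w$, and every point of
$\Gamma_{\ul w}\wt\gamma$ is the $f^n$-image of a point following $\ul w$. So
Lemma~\ref{l_word}\,(1) gives, for all u-curves $\gamma,\wt\gamma$ and s-disks
$\sigma,\wt\sigma$,
\begin{equation}\label{eqn_C0}
\|\Gamma_{\ul w}\gamma-\Gamma_{\ul w}\wt\gamma\|_{C^0}=O(\theta^n),\qquad
\|\Sigma_{\ul w}\sigma-\Sigma_{\ul w}\wt\sigma\|_{C^0}=O(\theta^n).
\end{equation}

For $\bp\in\vv_i$, let $P_{11},P_{12},P_{21},P_{22}$ be the blocks of $Df(\bp)$ in the
coordinates $(x,\eta)$. The transform $\Gamma_i$ acts on the slope of a u-curve at $\bp$,
and $\Sigma_i$ on the slope of an s-disk at $f(\bp)$, by
\[
s\longmapsto\frac{P_{21}+P_{22}s}{P_{11}+P_{12}s}\qquad\text{and}\qquad
s\longmapsto\frac{sP_{22}-P_{12}}{P_{11}-sP_{21}},
\]
respectively. By \eqref{eqn_Df}, both maps send $\{|s|\le\ve\}$ into itself with Lipschitz
constant at most $\lambda_{\cs1}\lambda_\ru^{-1}+O(\ve^2)<1/2$. They depend uniformly
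continuously on $\bp$.

Fix $j\ge1$. By \eqref{eqn_C0}, the points of $\Gamma_{\ul w}\gamma$ and
$\Gamma_{\ul w}\wt\gamma$ over the same $x$ become uniformly close as $n\to\infty$, and so
do their first $j$ preimages. Applying the last $j$ slope maps, we see that the slopes at
these two points differ by at most $2^{1-j}\ve+o(1)$. The same argument, with the first
$j$ images, applies to s-disks. Since $j$ is arbitrary, both differences in
\eqref{eqn_C0} tend to $0$ in $C^1$, uniformly in the word and in the graphs.

Finally, for $n'\ge n$, the curve $\Gamma_{\alpha_{n'}\dots\alpha_1}\wt\gamma$ is the image
of a u-curve under $\Gamma_{\alpha_n\dots\alpha_1}$, and likewise for s-disks. So the two
sequences in Lemma~\ref{l_limit} are uniformly Cauchy in $C^1$, their limits do not depend
on $\gamma$ or $\sigma$, and \eqref{eqn_C0} gives the stated rate.\qed

\end{document}
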